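\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Cycle integrals by averaging]{Cycle integrals of harmonic weak Maass forms by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the identity of Bringmann, Guerzhoy, and Kane between the coefficients of Shintani lifts and cycle integrals of weight $0$ weak Maass forms. Averaging along a closed geodesic turns a harmonic weak Maass form into a homogeneous function. The two kinds of cycle integrals are then proportional because $\tau^{k-1}$ is odd, and a single example determines the constant.
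\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper, we deduce an identity between two kinds of cycle integrals from a symmetry argument. Cycle integrals of cusp forms are the building blocks of Shintani's lifts \cite{Shintani} to half-integral weight, and the formulas of Kohnen and Zagier \cite{Kohnen,KZ} tie them to central $L$-values. Cycle integrals in weight $0$ occur as Fourier coefficients in the work of Katok and Sarnak \cite{KS} and of Duke, Imamo\u{g}lu, and T\'oth \cite{DIT}. Bringmann, Guerzhoy, and Kane \cite{BGK} discovered that harmonic weak Maass forms link the two kinds.

To describe their result, let $\QQ_\Delta$ be the set of integral binary quadratic forms of non-square discriminant $\Delta>0$, and write $\tau=x+iy\in\HH$. A form $Q=[a,b,c]\in\QQ_\Delta$ determines the geodesic $S_Q:a|\tau|^2+bx+c=0$ and the automorph
$$
g_Q:=\begin{pmatrix}\frac{v+bu}{2}&cu\\-au&\frac{v-bu}{2}\end{pmatrix}\in\SL_2(\Z),
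$$
where $(v,u)$ is the least positive solution of $v^2-\Delta u^2=4$. Let $C_Q$ be the arc of $S_Q$ from a point $\tau_0$ to $g_Q\tau_0$. If $H$ is continuous and modular of weight $2\kappa\in2\Z$, then its \emph{cycle integral}
$$
\CC(H;Q):=\Delta^{\frac{1-\kappa}{2}}\int_{C_Q}H(\tau)Q(\tau,1)^{\kappa-1}d\tau
$$
is independent of $\tau_0$ and depends only on the class of $Q$. For discriminants $d,\delta$ and $Q\in\QQ_{\delta d}$, the \emph{genus character} is $\chi(Q):=\left(\frac dr\right)$ if $Q$ represents an integer $r$ prime to $d$, and $\chi(Q):=0$ if $(a,b,c,d)>1$. We also need the operators
$$
\xi_w:=2iy^w\overline{\frac{\partial}{\partial\overline\tau}},\qquad
R_w:=2i\frac{\partial}{\partial\tau}+\frac wy,\qquad
R_w^n:=R_{w+2n-2}\circ\cdots\circ R_w.
$$
Throughout, $k\ge2$ is an even integer. The following is Theorem 1.1 of \cite{BGK}, with its normalization corrected as explained in the remarks.

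\begin{theorem}\label{thm:trace}
Let $\cM$ be a harmonic weak Maass form of weight $2-2k$ for $\SL_2(\Z)$, and let $d,\delta$ be positive discriminants whose product is not a square. Then
\begin{multline}\label{eqn:trace}
\sum_{Q\in\SL_2(\Z)\backslash\QQ_{\delta d}}\chi(Q)\,\CC\left(\xi_{2-2k}(\cM);Q\right)\\
=c_k\sum_{Q\in\SL_2(\Z)\backslash\QQ_{\delta d}}\chi(Q)\,\overline{\CC\left(R_{2-2k}^{k-1}(\cM);Q\right)},
\end{multline}
where
$$
c_k:=\frac{2\,\Gamma(k)^2}{\Gamma(2k-1)\Gamma\left(\frac k2\right)^2}
=\frac{\Gamma\left(\frac{k+1}{2}\right)}{2^{k-2}\Gamma\left(k-\frac12\right)\Gamma\left(\frac k2\right)}.
$$
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Every case considered in \cite{BGK} is covered. The standing assumptions there are $k>1$ and $(-1)^kd>0$, so $d>0$ forces $k$ to be even. Their further hypothesis that $\xi_{2-2k}(\cM)$ is a cusp form is not needed.
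\item The two expressions for $c_k$ agree by the duplication formula. In \cite{BGK} the identity is stated without the complex conjugation and with the constant $C_k=-\frac32c_k$. Both changes are forced, as we show in Proposition \ref{prop:normal}. The conjugation may be dropped if $\xi_{2-2k}(\cM)$ has real Fourier coefficients.
\end{enumerate}
\end{remarks}

The original proof computes the Fourier coefficients of a half-integral weight lift of $\cM$ in two ways, using Poincar\'e series, Kloosterman sums, and Hecke theory. Alfes-Neumann and Schwagenscheidt (Section 7 of \cite{AS1} and Corollary 1.2 of \cite{AS2}) later showed that the identity holds for each geodesic separately, and their formula has the conjugation and the constant given above. We also prove it in this stronger form.

\begin{theorem}\label{thm:single}
For $\cM$ as in Theorem \ref{thm:trace} and every $Q\in\QQ_\Delta$, we have
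$$
\CC\left(\xi_{2-2k}(\cM);Q\right)=c_k\,\overline{\CC\left(R_{2-2k}^{k-1}(\cM);Q\right)}.
$$
\end{theorem}

The simplest earlier proof that we know is the one in \cite{AS2}, which passes through the weights between $2-2k$ and $0$. It first shows that raising and lowering a form give the same cycle integral. It then factors the Laplacian in each weight and commutes it with iterated raising by an inductive lemma. This yields a two-step recursion for the numbers $\CC(R_{2-2k}^n(\cM);Q)$, which is finally solved. That recursion also applies to non-zero eigenvalues, which we do not treat.

Our proof uses none of these steps. We average $\cM$ along the geodesic, after which both cycle integrals can be read off from one homogeneous function. Such a function is determined by its image under $\xi_{2-2k}$ up to a multiple of $\tau^{k-1}$, and $\tau^{k-1}$ contributes nothing in weight $0$ because $k-1$ is odd. This explains the proportionality without any calculation, and one example gives $c_k$. All we need to know about $R_{2-2k}^{k-1}$ is that it commutes with $\SL_2(\R)$ and what it does to $y^{2k-1}$.

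The tools have classical origins. The average is the constant term of a hyperbolic Fourier expansion in the sense of Petersson, and such averages are used for Maass cusp forms in \cite{KS}. Reznikov \cite{Reznikov} compares geodesic periods with an explicit model by means of a uniqueness theorem, and Proposition \ref{prop:hom} is an elementary analogue of that principle. The beta integrals in our example are those which arise when cycle integrals of Eisenstein series are unfolded by Hecke's method (cf.\ \cite{DIT,KZ2}). A closely related function, written as an incomplete beta function, appears in \cite{BKK}. What we contribute is the resulting proof of Theorems \ref{thm:trace} and \ref{thm:single}.

We proceed as follows. Section \ref{sec:Maass} collects the standard facts that we use. In Section \ref{sec:hom} we compare the two operators on homogeneous functions. In Section \ref{sec:proof} we deduce the theorems and then justify the second remark.

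\section{Harmonic weak Maass forms and cycle integrals}\label{sec:Maass}

For $w\in2\Z$ and $\gamma=\left(\begin{smallmatrix}*&*\\r&s\end{smallmatrix}\right)\in\SL_2(\R)$, put $H|_w\gamma(\tau):=(r\tau+s)^{-w}H(\gamma\tau)$. We abbreviate
$$
\xi:=\xi_{2-2k},\qquad \cR:=R_{2-2k}^{k-1}.
$$
A \emph{harmonic weak Maass form} of weight $2-2k$ is a smooth function $\cM$ on $\HH$, of at most linear exponential growth at the cusp, such that $\cM|_{2-2k}\gamma=\cM$ for all $\gamma\in\SL_2(\Z)$ and $\xi(\cM)$ is holomorphic. The last condition says that $\cM$ is annihilated by the Laplacian $-\xi_{2k}\circ\xi_{2-2k}$ (see \cite{BF}). The growth condition plays no role in the proof.

The operator $\cR$ is linear, while $\xi$ is antilinear and annihilates exactly the holomorphic functions. By the chain rule, $\xi_w$ and $R_w$ commute with the action of $\SL_2(\R)$. Thus, for all smooth $H$ and all $\gamma\in\SL_2(\R)$,
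\begin{equation}\label{eqn:equiv}
\xi\left(H|_{2-2k}\gamma\right)=\xi(H)|_{2k}\gamma,\qquad
\cR\left(H|_{2-2k}\gamma\right)=\cR(H)\circ\gamma.
\end{equation}
Since $\xi_w(y^s)=sy^{s+w-1}$ and $R_w(y^s)=(s+w)y^{s-1}$ for real $s$, we have
\begin{equation}\label{eqn:power}
\xi\left(y^{2k-1}\right)=2k-1,\qquad \cR\left(y^{2k-1}\right)=(k-1)!\,y^k.
\end{equation}

As usual (cf.\ Lemma 2.1 of \cite{AS2}), we move $S_Q$ to the imaginary axis. Factoring $Q$ over $\R$ gives $\sigma\in\SL_2(\R)$ with $Q\circ\sigma=[0,\sqrt\Delta,0]$. The matrix $\sigma^{-1}g_Q\sigma$ fixes this form, so it is diagonal and acts as $\tau\mapsto\lambda\tau$ for some $\lambda>0$. Taking $\tau_0=\sigma i$ and substituting $\tau=\sigma z$, we obtain
\begin{equation}\label{eqn:cycle}
\CC(H;Q)=\int_i^{\lambda i}\left(H|_{2\kappa}\sigma\right)(z)\,z^{\kappa-1}dz.
\end{equation}

\section{Homogeneous functions}\label{sec:hom}

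In this section we prove a pointwise version of the identity. Call a smooth function $F:\HH\to\C$ \emph{homogeneous} if $F(r\tau)=r^{k-1}F(\tau)$ for all $r>0$.

\begin{proposition}\label{prop:hom}
If $F$ is homogeneous and $\xi(F)=A\tau^{-k}$ with $A\in\C$, then $A=c_k\overline{\cR(F)(i)}$.
\end{proposition}

\begin{proof}
Suppose first that $A=0$. Then $F$ is holomorphic and homogeneous, and hence a multiple of $\tau^{k-1}$. As $k$ is even, $F|_{2-2k}S=-F$ for $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since $S$ fixes $i$, \eqref{eqn:equiv} gives $\cR(F)(i)=0$, as claimed.

Both sides of the claim are antilinear in $F$, so it now suffices to check one example with $A\ne0$. We take
$$
G(\tau):=\int_0^\infty\left(y^{2k-1}\Big|_{2-2k}\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)\right)t^{k-1}dt
=\int_0^\infty\frac{y^{2k-1}\,t^{k-1}\,dt}{(\tau+t)(\overline\tau+t)^{2k-1}}.
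$$
The substitution $t\mapsto rt$ shows that $G$ is homogeneous. The integrand and each of its derivatives in $x$ and $y$ are $O((1+t)^{-k-1})$, locally uniformly in $\tau$, so we may differentiate under the integral. By \eqref{eqn:equiv} and \eqref{eqn:power},
\begin{align*}
\xi(G)(\tau)&=(2k-1)\int_0^\infty\frac{t^{k-1}\,dt}{(\tau+t)^{2k}}=\frac{\Gamma(k)^2}{\Gamma(2k-1)}\,\tau^{-k},\\
\cR(G)(i)&=(k-1)!\int_0^\infty\frac{t^{k-1}\,dt}{(1+t^2)^k}=\frac12\,\Gamma\left(\frac k2\right)^2.
\end{align*}
Here we used Euler's integral
$$
\int_0^\infty\frac{t^{m-1}\,dt}{(z+t)^{2m}}=\frac{\Gamma(m)^2}{\Gamma(2m)}\,z^{-m}\qquad\left(z\in\C\setminus(-\infty,0]\right),
$$
first with $m=k$ and then, in the variable $t^2$, with $m=\frac k2$. The quotient of the two constants is $c_k$.
\end{proof}

\section{Proof of Theorems \ref{thm:trace} and \ref{thm:single}}\label{sec:proof}

\subsection{Averaging}
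We now apply Proposition \ref{prop:hom} to the average of $\cM$ along the geodesic.

\begin{proof}[Proof of Theorem \ref{thm:single}]
With $\sigma$ and $\lambda$ as in \eqref{eqn:cycle}, put $M:=\cM|_{2-2k}\sigma$ and $f:=\xi(M)$. Since $\cM$ is invariant under $g_Q$, we have $M(\lambda\tau)=\lambda^{k-1}M(\tau)$ and $f(\lambda\tau)=\lambda^{-k}f(\tau)$. Define
$$
F(\tau):=\int_1^\lambda M\Big|_{2-2k}\left(\begin{smallmatrix}t^{1/2}&0\\0&t^{-1/2}\end{smallmatrix}\right)(\tau)\,\frac{dt}{t}
=\int_1^\lambda t^{1-k}M(t\tau)\,\frac{dt}{t}.
$$
The function $t^{1-k}M(t\tau)$ is unchanged under $t\mapsto\lambda t$, so the limits may be replaced by $r$ and $r\lambda$ for any $r>0$. Hence $F$ is homogeneous. By \eqref{eqn:equiv} and \eqref{eqn:cycle},
\begin{align*}
\cR(F)(i)&=\int_1^\lambda\cR(M)(it)\,\frac{dt}{t}=\CC\left(\cR(\cM);Q\right),\\
\xi(F)(\tau)&=\int_1^\lambda t^kf(t\tau)\,\frac{dt}{t}=\tau^{-k}\int_\tau^{\lambda\tau}f(z)z^{k-1}dz.
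\end{align*}
As $f$ is holomorphic, the last integral is holomorphic in $\tau$, with derivative $\left(\lambda^kf(\lambda\tau)-f(\tau)\right)\tau^{k-1}=0$. It therefore equals its value at $\tau=i$, which is $\CC(\xi(\cM);Q)$ by \eqref{eqn:cycle}. Proposition \ref{prop:hom} with $A=\CC(\xi(\cM);Q)$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Multiply the identity of Theorem \ref{thm:single} by $\chi(Q)$ and sum over the classes.
\end{proof}

\subsection{The normalization}
The theorems are now proved. We close by comparing \eqref{eqn:trace} with the formula stated in \cite{BGK}.

\begin{proposition}\label{prop:normal}\leavevmode
\begin{enumerate}
\item If $\xi(\cM)$ has real Fourier coefficients, then both sides of \eqref{eqn:trace} are real, so the conjugation may be omitted.
\item For $(k,d,\delta)=(6,1,5)$, there is an $\cM$ with $\xi(\cM)$ cuspidal for which both sides of \eqref{eqn:trace} are real and non-zero. Consequently $c_k$ cannot be replaced by $C_k$, and without the conjugation no constant works for both $\cM$ and $i\cM$.
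\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $h:=\xi(\cM)$, so that $h(-\overline\tau)=\overline{h(\tau)}$, and put $Q':=[a,-b,c]$. The reflection $\tau\mapsto-\overline\tau$ takes $C_Q$ to $C_{Q'}$ with the orientation reversed. It pulls $h(\tau)Q'(\tau,1)^{k-1}d\tau$ back to $-\overline{h(\tau)Q(\tau,1)^{k-1}d\tau}$. Thus $\CC(h;Q')=\overline{\CC(h;Q)}$. Since $Q\mapsto Q'$ permutes the classes and preserves $\chi$, the left side of \eqref{eqn:trace} is real, and hence so is the right side.

(2) By Theorem 3.7 of \cite{BF}, every cusp form of weight $2k$ is the image under $\xi$ of a harmonic weak Maass form. Choose $\cM$ with $\xi(\cM)=\eta^{24}$, the normalized cusp form of weight $12$. The corresponding eigenform in the plus space of weight $\frac{13}{2}$ is (see \cite{KZ})
$$
\sum_{n\ge1}b(n)q^n=q-56q^4+120q^5+\cdots\qquad\left(q:=e^{2\pi i\tau}\right).
$$
By Theorem 3 of \cite{Kohnen}, the left side of \eqref{eqn:trace} is a non-zero multiple of $b(5)\overline{b(1)}=120$, and it is real by (1). Finally, replacing $\cM$ by $i\cM$ multiplies $\xi(\cM)$ by $-i$ and $\cR(\cM)$ by $i$, which gives the last assertion.
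\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} C. Alfes-Neumann and M. Schwagenscheidt, \emph{On a theta lift related to the Shintani lift}, Adv. Math. \textbf{328} (2018), 858--889.

\bibitem{AS2} C. Alfes-Neumann and M. Schwagenscheidt, \emph{Identities of cycle integrals of weak Maass forms}, Ramanujan J. \textbf{52} (2020), 683--688. Cited as in arXiv:1811.04008.

\bibitem{BGK} K. Bringmann, P. Guerzhoy, and B. Kane, \emph{Shintani lifts and fractional derivatives for harmonic weak Maass forms}, Adv. Math. \textbf{255} (2014), 641--671. Cited as in arXiv:1405.4590.

\bibitem{BKK} K. Bringmann, B. Kane, and W. Kohnen, \emph{Locally harmonic Maass forms and the kernel of the Shintani lift}, Int. Math. Res. Not. (2015), no. 11, 3185--3224.

\bibitem{BF} J. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{DIT} W. Duke, \"O. Imamo\u{g}lu, and \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. \textbf{173} (2011), 947--981.

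\bibitem{KS} S. Katok and P. Sarnak, \emph{Heegner points, cycles and Maass forms}, Israel J. Math. \textbf{84} (1993), 193--227.

\bibitem{Kohnen} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. \textbf{271} (1985), 237--268.

\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem{KZ2} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, in Modular forms (Durham, 1983), Horwood, Chichester, 1984, 197--249.

\bibitem{Reznikov} A. Reznikov, \emph{Norms of geodesic restrictions for eigenfunctions on hyperbolic surfaces and representation theory}, arXiv:math/0403437.

\bibitem{Shintani} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.

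\end{thebibliography}

\end{document}
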